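\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of BBM for Sobolev forms]{A short proof of the
Bourgain--Brezis--Mironescu characterization of Sobolev differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an $L^p$-integrable differential form on an open subset of $\R^n$, a
theorem of Kangasniemi decides whether the form has a weak exterior derivative
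in $L^p$ from its integrals over boundaries of simplices. We give a short,
self-contained proof of all cases of this theorem, with the exact constant. The
proof integrates Stokes' formula against a test function over the translates of
one simplex. The resulting identity gives both directions of the
characterization.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^n$ be open and let $p \in (1,\infty)$. Smoothness of
order $\theta \in (0,1)$ of a function $f \in L^p(\Omega)$ is measured by the
\emph{Besov seminorm}
\[
  \norm{f}_{B^\theta_{p,p}(\Omega)}^p
  = \int_{\Omega^2} \frac{\abs{f(y)-f(x)}^p}{\abs{y-x}^{n+\theta p}}\,dx\,dy .
\]
Bourgain, Brezis, and Mironescu \cite{BBM} found that these seminorms also
detect smoothness of order one.

\begin{thm}[\textbf{Bourgain--Brezis--Mironescu}]\label{thm:BBM}
Suppose that $\Omega$ is a bounded smooth domain and $f \in L^p(\Omega)$. As
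$\theta \to 1^-$, the quantity $(1-\theta)\norm{f}_{B^\theta_{p,p}(\Omega)}^p$
tends to $C(n,p)\norm{\nabla f}_{L^p(\Omega)}^p$ if $f \in W^{1,p}(\Omega)$,
and to $\infty$ otherwise.
\end{thm}

The endpoint $p=1$ is due to D\'avila \cite{Davila}. Versions for irregular
$\Omega$, in which the set of integration is made smaller, were obtained by
Drelichman and Dur\'an \cite{DD}, Mohanta \cite{Mohanta}, and Li and Wang
\cite{LW}.

In this paper, we give a short proof of the counterpart of Theorem
\ref{thm:BBM} for differential forms, which is due to Kangasniemi \cite{K}. Let
$k \in \{0,\dots,n-1\}$. The Sobolev space $W^{d,p}(\wedge^k T^*\Omega)$
consists of those $\omega \in L^p(\wedge^k T^*\Omega)$ for which some
$d\omega \in L^p(\wedge^{k+1}T^*\Omega)$ satisfies
\begin{equation}\label{eq:weak_d}
  \int_\Omega \omega \wedge d\eta = (-1)^{k+1}\int_\Omega d\omega \wedge \eta
  \qquad \text{for all } \eta \in C_0^\infty(\wedge^{n-k-1}T^*\Omega).
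\end{equation}

\subsection{The characterization in bounded convex domains}

We always choose Borel representatives of forms and extend them by zero to
$\R^n$. Let $\Delta(x_0,\dots,x_k)$ be the closed simplex with vertices $x_i$,
and let $\Delta_k = \{s \in [0,1]^k : s_1+\dots+s_k \le 1\}$, which has measure
$1/k!$. The \emph{integration function} of a $k$-form $\omega$ is its integral
over $\Delta(x_0,\dots,x_k)$, that is,
\begin{equation}\label{eq:I}
  I_\omega(x_0,\dots,x_k)
  = \int_{\Delta_k} \omega_{x_0+\sum_i s_i(x_i-x_0)}(x_1-x_0,\dots,x_k-x_0)\,ds,
\end{equation}
with $I_\omega=\omega$ if $k=0$. We check in Section \ref{sect:integration}
that this makes sense almost everywhere. The integral of $\omega$ over the
boundary of a $(k+1)$-simplex is given by the \emph{Alexander--Spanier
differential}
\[
  dI_\omega(x_0,\dots,x_{k+1})
  = \sum_{i=0}^{k+1}(-1)^i I_\omega(x_0,\dots,\widehat{x_i},\dots,x_{k+1}).
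\]

For a Borel function $F$ on an open set $D \subset \Omega^{m+1}$, put
\[
  E_\theta(F;D)
  = \int_D \frac{(1-\theta)^m\abs{F(x_0,\dots,x_m)}^p}
  {(\abs{x_1-x_0}\cdots\abs{x_m-x_0})^{n+\theta p}}\,dx_0\cdots dx_m .
\]
We equip $\Sigma_m = (\Sph^{n-1})^m$ with the product $dv$ of the surface
measures, and for an $m$-covector $\alpha$ we write
\[
  \abs{\alpha}_{\Sph,p}^p = \int_{\Sigma_m}\abs{\alpha(v_1,\dots,v_m)}^p\,dv,
  \qquad K_m = \frac{1}{p^m\,(m!)^p}.
\]
Being a norm on a finite-dimensional space, $\abs{\cdot}_{\Sph,p}$ is
comparable to the Euclidean norm, with constants depending only on $n,m,p$.
Finally, let
\[
  \mathcal{E}(\omega) =
  \begin{cases}
    K_{k+1}\int_\Omega \abs{d\omega}_{\Sph,p}^p\,dx
      & \text{if } \omega \in W^{d,p}(\wedge^kT^*\Omega),\\
    \infty & \text{otherwise.}
  \end{cases}
\]
The equivalences and the limit formula of \cite[Theorem 1.2]{K} are then
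contained in the following statement.

\begin{thm}[\textbf{Kangasniemi}]\label{thm:convex}
Let $\Omega \subset \R^n$ be a bounded convex domain, let $p \in (1,\infty)$,
and let $\omega \in L^p(\wedge^kT^*\Omega)$. Then
\[
  \lim_{\theta\to1^-}E_\theta(dI_\omega;\Omega^{k+2}) = \mathcal{E}(\omega).
\]
\end{thm}

\subsection{Versions for general open sets}

We call $D \subset \Omega^{m+1}$ a \emph{diagonal neighborhood of width
$R\in(0,\infty)$} if $D$ is open, $(x,\dots,x) \in D$ for all $x \in \Omega$,
and $\max_i\abs{x_i-x_0}<R$ on $D$. We call it \emph{inner} if in addition
$\Delta(x_0,\dots,x_m) \subset \Omega$ for all $(x_0,\dots,x_m) \in D$. The
version of Theorem \ref{thm:convex} that we prove is as follows.

\begin{thm}\label{thm:general}
Let $\Omega \subset \R^n$ be open, let $p \in (1,\infty)$,
$k \in \{0,\dots,n-1\}$, and $\omega \in L^p(\wedge^kT^*\Omega)$, and let
$D \subset \Omega^{k+2}$ be a diagonal neighborhood of width $R$.
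\begin{enumerate}[label=(\roman*)]
\item\label{it:lower} We have
  $\liminf_{\theta\to1^-}E_\theta(dI_\omega;D) \ge \mathcal{E}(\omega)$.
\item\label{it:upper} If $D$ is inner, then
  $E_\theta(dI_\omega;D) \le R^{(k+1)p(1-\theta)}\mathcal{E}(\omega)$ for all
  $\theta\in(0,1)$.
\end{enumerate}
Hence, for inner $D$, the limit $\lim_{\theta\to1^-}E_\theta(dI_\omega;D)$
exists and equals $\mathcal{E}(\omega)$. In particular, it is finite if and
only if $\omega \in W^{d,p}(\wedge^kT^*\Omega)$.
\end{thm}

This contains all four cases of the full result \cite[Theorem 1.5]{K}. Indeed,
write $\rho = \max_i\abs{x_i-x_0}$ and
$\delta = \dist(x_0,\partial\Omega) \in (0,\infty]$. For $R>0$ and
$c \in (0,1]$, the subsets of $\Omega^{k+2}$ considered there are
\begin{enumerate}[label=(\arabic*)]
\item $D = \Omega^{k+2}$, with $\Omega$ bounded and convex;
\item $D = \{\rho<R\}$, with $\Omega$ convex;
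\item $D = \{\rho<c\delta\}$, with $\Omega$ bounded;
\item $D = \{\rho<\min(R,c\delta)\}$, with $\Omega$ any open set.
\end{enumerate}
Each is a diagonal neighborhood of finite width. The first two are inner by
convexity. The last two are inner because the simplex lies in the open ball of
radius $\delta$ around $x_0$.

Along the way, we also recover \cite[Theorems 1.3 and 1.6]{K}, although our
proof of Theorem \ref{thm:general} does not use them.

\begin{thm}\label{thm:norms}
Let $\Omega \subset \R^n$ be open, let $p \in [1,\infty)$,
$m \in \{0,\dots,n\}$, and $\alpha \in L^p(\wedge^mT^*\Omega)$. For every
diagonal neighborhood $D \subset \Omega^{m+1}$ of finite width,
\[
  \lim_{\theta\to1^-}E_\theta(I_\alpha;D)
  = K_m\int_\Omega\abs{\alpha}_{\Sph,p}^p\,dx .
\]
\end{thm}

\subsection{The method and earlier work}

The proof in \cite{K} uses Fuglede's modulus to define $I_\omega$ and to obtain
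Stokes' formula on almost every simplex; see also \cite{KP}. It then proves
Theorem \ref{thm:norms} by approximation, a $\theta$-dependent cut-off, and an
interchange of limits. Sobolev regularity is deduced by mollification and weak
compactness on convex subdomains, and a Vitali covering handles the non-convex
cases.

We avoid these steps by fixing the edge vectors of the simplex and varying only
its base point. The normalized boundary integral is then an average of
translates of the distribution $d\omega(v_1,\dots,v_{k+1})$, where the $v_i$
are the edge directions. This identity, Lemma \ref{lem:stokes}, holds for
\emph{every} $L^p$-form and every shape of simplex. Averaging does not increase
norms, which gives the upper bound. It converges to the identity as the simplex
shrinks, which gives the lower bound.

For functions, the underlying ideas are known. They are those of the classical
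description of $W^{1,p}$ by difference quotients
\cite[Proposition 9.3]{Brezis}, and duality with test functions is already used
in \cite{BBM}. The closest argument that we know is that of Li and Wang
\cite[Section 3]{LW} for $k=0$ and $p=1$. For $BV$ functions, they bound
directional difference quotients from above by slicing and from below by test
functions, and then integrate in polar coordinates. We use the same outline,
with Lemma \ref{lem:stokes} supplying both bounds in every degree. For forms,
translation invariance and polar coordinates also appear in the upper estimate
\cite[Lemma 4.2]{K}. No result from these papers is used below.

\section{Preliminaries}

Unless stated otherwise, $p \in [1,\infty)$. We write $p'$ for the conjugate
exponent and $\norm{\cdot}_p$ for the norm of $L^p(\R^n)$. If $\alpha$ is an
$m$-form and $v \in (\R^n)^m$, then $\alpha(v)$ is the function
$x \mapsto \alpha_x(v_1,\dots,v_m)$. For $\alpha \in L^p(\wedge^mT^*\Omega)$,
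Tonelli's theorem gives
\begin{equation}\label{eq:tonelli}
  \int_{\Sigma_m}\norm{\alpha(v)}_p^p\,dv
  = \int_\Omega\abs{\alpha}_{\Sph,p}^p\,dx .
\end{equation}

\subsection{Averages over simplices}

For $h = (h_1,\dots,h_m) \in (\R^n)^m$ and a Borel function $f \in L^q(\R^n)$,
$1\le q\le\infty$, let
\[
  A_hf(x) = m!\int_{\Delta_m}f(x+s_1h_1+\dots+s_mh_m)\,ds .
\]
This is an average of translates of $f$ with respect to a probability measure.
Minkowski's integral inequality, the continuity of translations, and Fubini's
theorem therefore give the usual properties:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The integral converges absolutely for a.e.\ $x$, and
  $\norm{A_hf}_q \le \norm{f}_q$.
\item\label{A2} We have $\norm{A_hf-f}_q \to 0$ as $h \to 0$, provided that
  $q<\infty$ or $f \in C_0^\infty(\R^n)$.
\item\label{A3} If $\phi \in C_0^\infty(\R^n)$, then
  $\int (A_hf)\,\phi\,dx = \int f\,A_{-h}\phi\,dx$. The function $A_{-h}\phi$
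  is smooth, satisfies $\nabla A_{-h}\phi = A_{-h}\nabla\phi$, and is supported
  in the compact set $\spt\phi+\Delta(0,h_1,\dots,h_m)$.
\end{enumerate}

\subsection{Sobolev forms and duality}

Let $\omega \in L^p(\wedge^kT^*\Omega)$ and $m=k+1$. For $v \in (\R^n)^m$ and
$\phi \in C_0^\infty(\R^n)$, define
\[
  T_v(\phi) = -\int_{\R^n}(d\phi\wedge\omega)(v)\,dx .
\]
This depends linearly on $v_1\wedge\dots\wedge v_m$, and by H\"older's
inequality,
\begin{equation}\label{eq:T_bound}
  \abs{T_v(\phi)} \le C(n,v)\norm{\omega}_p\norm{\nabla\phi}_{p'} .
\end{equation}
Test forms are sums of forms $\eta = \phi\,dx_J$, for which
$\omega\wedge d\eta = (-1)^k\,d\phi\wedge\omega\wedge dx_J$. Thus
\eqref{eq:weak_d} says exactly that
\begin{equation}\label{eq:T_is_d}
  T_v(\phi) = \int_\Omega d\omega(v)\,\phi\,dx
  \qquad\text{for all } \phi \in C_0^\infty(\Omega)
\end{equation}
whenever $v$ is a tuple $e_I = (e_{i_1},\dots,e_{i_m})$ of standard basis
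vectors with $i_1<\dots<i_m$. By linearity, \eqref{eq:T_is_d} then holds for
all $v$. We set
\begin{equation}\label{eq:N}
  N_\omega(v) = \sup\bigl\{\abs{T_v(\phi)} :
  \phi \in C_0^\infty(\Omega),\ \norm{\phi}_{p'} \le 1\bigr\} \in [0,\infty].
\end{equation}
As a supremum of continuous functions of $v$, this is lower semicontinuous, and
hence Borel.

\begin{lemma}\label{lem:duality}
If $p \in (1,\infty)$, then
$K_m\int_{\Sigma_m}N_\omega(v)^p\,dv = \mathcal{E}(\omega)$.
\end{lemma}

\begin{proof}
If $\omega \in W^{d,p}(\wedge^kT^*\Omega)$, then
$N_\omega(v) = \norm{d\omega(v)}_{L^p(\Omega)}$ by \eqref{eq:T_is_d}, and the
claim is \eqref{eq:tonelli}. It remains to show that finiteness of the integral
implies $\omega \in W^{d,p}(\wedge^kT^*\Omega)$.

If the integral is finite, then $G = \{v \in \Sigma_m : N_\omega(v)<\infty\}$
has full measure, so it is dense in $\Sigma_m$. The span of
$\{v_1\wedge\dots\wedge v_m : v \in G\}$ is closed, being finite-dimensional,
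and so it contains every $e_{i_1}\wedge\dots\wedge e_{i_m}$. Each $T_{e_I}$ is
thus a finite linear combination of functionals $T_v$ with $v \in G$, whence
$N_\omega(e_I)<\infty$. Since $p'<\infty$, the Riesz representation theorem
gives $\tau_I \in L^p(\Omega)$ with $T_{e_I}(\phi) = \int\tau_I\phi\,dx$ for
all $\phi \in C_0^\infty(\Omega)$. By \eqref{eq:T_is_d}, the form
$\sum_I\tau_I\,dx_I$ is a weak exterior derivative of $\omega$.
\end{proof}

\section{The integration function on translates of a simplex}
\label{sect:integration}

Given a function $F$ of $m+1$ points and $h \in (\R^n)^m$, we write
\[
  F^h(x) = F(x,x+h_1,\dots,x+h_m).
\]
For a Borel form $\alpha \in L^p(\wedge^mT^*\R^n)$, the definition \eqref{eq:I}
becomes
\begin{equation}\label{eq:I_is_A}
  m!\,(I_\alpha)^h = A_h[\alpha(h)].
\end{equation}

This shows that $I_\alpha$ is well defined. Indeed, the integrand in
\eqref{eq:I} is jointly Borel, so the tuples for which the integral fails to
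converge absolutely form a Borel set. Setting $I_\alpha=0$ there makes
$I_\alpha$ a Borel function. In the coordinates $(x,h)$, every slice of this
set with fixed $h$ is null by \ref{A1}, so the set is null. By \ref{A1} again,
a change of $\alpha$ on a null set affects each $(I_\alpha)^h$, and hence
$I_\alpha$, only on a null set.

We can now prove the key identity. Note that no differentiability is required
of $\omega$, so it applies to the zero extension of any $L^p$-form on $\Omega$.

\begin{lemma}\label{lem:stokes}
Let $\omega \in L^p(\wedge^kT^*\R^n)$ and $m=k+1$. For all $h \in (\R^n)^m$ and
$\phi \in C_0^\infty(\R^n)$,
\[
  m!\int_{\R^n}(dI_\omega)^h\,\phi\,dx = T_h(A_{-h}\phi).
\]
\end{lemma}

\begin{proof}
Fix $h$ and $\phi$. Each face of $\Delta(x,x+h_1,\dots,x+h_m)$ is the translate
by $x$ of a fixed $k$-simplex. Hence, by \eqref{eq:I_is_A} in degree $k$ and
\ref{A1}, the map $\omega \mapsto (dI_\omega)^h$ is bounded and linear from
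$L^p(\wedge^kT^*\R^n)$ to $L^p(\R^n)$. Together with \eqref{eq:T_bound}, this
shows that both sides are continuous in $\omega \in L^p(\wedge^kT^*\R^n)$. We
may therefore assume that $\omega \in C_0^\infty(\wedge^kT^*\R^n)$.

Then $dI_\omega = I_{d\omega}$ by the classical Stokes theorem, applied to the
pull-back of $\omega$ to $\Delta_m$. Using \eqref{eq:I_is_A}, \ref{A3}, and
\eqref{eq:T_is_d} on $\R^n$, we see that the left hand side equals
\[
  \int_{\R^n}A_h[d\omega(h)]\,\phi\,dx
  = \int_{\R^n}d\omega(h)\,A_{-h}\phi\,dx
  = T_h(A_{-h}\phi). \qedhere
\]
\end{proof}

\section{$L^p$-norms in polar coordinates}

Let $m\ge1$, and let $D \subset \Omega^{m+1}$ be a diagonal neighborhood of
width $R$. Its slices
\[
  D_h = \{x \in \Omega : (x,x+h_1,\dots,x+h_m) \in D\}
\]
are open. If $C \subset \Omega$ is compact, then $\{(x,\dots,x):x\in C\}$ is a
compact subset of the open set $D$, and so
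\begin{equation}\label{eq:exhaust}
  C \subset D_h \quad\text{for all sufficiently small } h.
\end{equation}
For $r \in (0,\infty)^m$ and $v \in \Sigma_m$, write
$rv = (r_1v_1,\dots,r_mv_m)$. To a Borel function $F$ on $D$ we associate the
Borel function
\[
  Q_F(r,v) = \frac{m!}{r_1\cdots r_m}\,\norm{F^{rv}}_{L^p(D_{rv})} .
\]

\begin{lemma}\label{lem:polar}
Let $N\colon\Sigma_m\to[0,\infty]$ be Borel, and let
$L = K_m\int_{\Sigma_m}N^p\,dv$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} If $\liminf_{r\to0}Q_F(r,v) \ge N(v)$ for all $v$, then
  $\liminf_{\theta\to1^-}E_\theta(F;D) \ge L$.
\item\label{it:b} If $Q_F(r,v) \le N(v)$ for all $r$ and $v$, then
  $E_\theta(F;D) \le R^{mp(1-\theta)}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps = p(1-\theta)$. We use polar coordinates $x_i = x_0+r_iv_i$,
integrate first in $x_0$, and then substitute $r_i = Rt_i^{1/\eps}$, so that
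$\eps r_i^{\eps-1}\,dr_i = R^\eps\,dt_i$. This gives
\begin{align*}
  E_\theta(F;D)
  &= K_m\int_{\Sigma_m}\int_{(0,R)^m}Q_F(r,v)^p
     \prod_{i=1}^m\bigl(\eps r_i^{\eps-1}\bigr)\,dr\,dv\\
  &= K_mR^{m\eps}\int_{\Sigma_m}\int_{(0,1)^m}
     Q_F\bigl((Rt_1^{1/\eps},\dots,Rt_m^{1/\eps}),v\bigr)^p\,dt\,dv .
\end{align*}
Part \ref{it:b} is now immediate. As $\theta\to1^-$, we have $R^{m\eps}\to1$
and $t_i^{1/\eps}\to0$ for every $t\in(0,1)^m$, so \ref{it:a} follows from
Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
For $m=0$, both sides equal $\norm{\alpha}_p^p$. For $m\ge1$,
\eqref{eq:I_is_A} gives
$Q_{I_\alpha}(r,v) = \norm{A_{rv}[\alpha(v)]}_{L^p(D_{rv})}$. By \ref{A1}, this
is at most $N(v) = \norm{\alpha(v)}_{L^p(\Omega)}$. By \ref{A2} and
\eqref{eq:exhaust}, its lower limit as $r\to0$ is at least
$\norm{\alpha(v)}_{L^p(C)}$ for every compact $C\subset\Omega$, and hence at
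least $N(v)$. Lemma \ref{lem:polar} and \eqref{eq:tonelli} finish the proof.
\end{proof}

\section{Weak exterior derivatives}

We are ready to prove Theorem \ref{thm:general}, and with it Theorem
\ref{thm:convex}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $m=k+1$ and $F=dI_\omega$. By Lemma \ref{lem:duality}, it is enough to
verify the hypotheses of Lemma \ref{lem:polar} with $N=N_\omega$. Fix
$v \in \Sigma_m$ and write $h=rv$. Since $T_h = r_1\cdots r_m\,T_v$, Lemma
\ref{lem:stokes} reads
\begin{equation}\label{eq:key}
  \frac{m!}{r_1\cdots r_m}\int_{\R^n}F^h\,\phi\,dx = T_v(A_{-h}\phi)
  \qquad\text{for all }\phi \in C_0^\infty(\R^n).
\end{equation}

For \ref{it:lower}, let $\phi \in C_0^\infty(\Omega)$ with
$\norm{\phi}_{p'}\le1$. When $r$ is small, $\spt\phi \subset D_h$ by
\eqref{eq:exhaust}. Then \eqref{eq:key} and H\"older's inequality give
\[
  Q_F(r,v) \ge \abs{T_v(A_{-h}\phi)} \xrightarrow[r\to0]{} \abs{T_v(\phi)} .
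\]
The convergence follows from \eqref{eq:T_bound}, because
$\nabla A_{-h}\phi = A_{-h}\nabla\phi \to \nabla\phi$ in $L^{p'}$. Taking the
supremum over $\phi$, we get $\liminf_{r\to0}Q_F(r,v) \ge N_\omega(v)$.

For \ref{it:upper}, fix $r$, and let $\phi \in C_0^\infty(D_h)$ with
$\norm{\phi}_{p'}\le1$. Since $D$ is inner,
$\spt\phi+\Delta(0,h_1,\dots,h_m) \subset \Omega$. Thus
$A_{-h}\phi \in C_0^\infty(\Omega)$ by \ref{A3}, and
$\norm{A_{-h}\phi}_{p'}\le1$ by \ref{A1}. By \eqref{eq:N}, the right hand side
of \eqref{eq:key} is therefore at most $N_\omega(v)$. As $D_h$ is open, the
supremum of the left hand side over all such $\phi$ is $Q_F(r,v)$. Hence
$Q_F(r,v) \le N_\omega(v)$, which completes the proof.
\end{proof}

The remaining result of \cite{K}, namely \cite[Theorem 1.4]{K} on extension
domains, is a direct consequence.

\begin{cor}
Let $\Omega$ be an open subset of a ball $B \subset \R^n$, let
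$p\in(1,\infty)$, and let $\omega \in L^p(\wedge^kT^*\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item If $\liminf_{\theta\to1^-}E_\theta(dI_\omega;\Omega^{k+2})<\infty$, then
  $\omega \in W^{d,p}(\wedge^kT^*\Omega)$.
\item If $\tilde\omega \in W^{d,p}(\wedge^kT^*B)$ extends $\omega$, then
  $\limsup_{\theta\to1^-}E_\theta(dI_{\tilde\omega};\Omega^{k+2})<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim is Theorem \ref{thm:general}\,\ref{it:lower} with
$D=\Omega^{k+2}$. For the second, enlarge the set of integration to $B^{k+2}$
and apply Theorem \ref{thm:convex} in $B$.
\end{proof}

\begin{rem}
The assumption $p>1$ was used only in Lemma \ref{lem:duality}. For $p=1$ and
inner $D$, the proof still shows that $E_\theta(dI_\omega;D)$ tends to
$K_m\int_{\Sigma_m}N_\omega\,dv$. In Lemma \ref{lem:duality}, the Riesz theorem
now produces finite Radon measures in place of the functions $\tau_I$. The
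limit is therefore finite exactly when the distribution $d\omega$ is a finite
measure on $\Omega$. If $d\omega = \tau\mu$ with $\mu\ge0$ and $\abs{\tau}=1$,
then $N_\omega(v) = \int_\Omega\abs{\tau(v)}\,d\mu$, and the limit equals
$K_m\int_\Omega\abs{\tau}_{\Sph,1}\,d\mu$. This is the analogue for forms of
the $BV$ formulas in \cite{Davila,LW}.
\end{rem}

\end{document}
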